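# Sharp constants and short scales in the quantum large sieve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abreu, Speckbacher and Svela recently obtained a large sieve inequality for the operator short-time Fourier transform with a polyradial window of Hermite degree $N$. It measures sparsity on disks of area at least $5N$, and its constant exceeds $1$. We show that, for $1\le p\le2$, the asymptotically optimal constant is $p/2$, and that it is reached on much smaller disks. Area $16N^{1/3}$ suffices for $p=1$, and area large compared with $\sqrt N$ suffices throughout the range. For $p>2$ we show that the earlier inequality fails, and we find the true order of the constant. We also treat windows without rotational symmetry, for which area $N$ is the exact threshold when $p=2$. As an application, the density of corrupted phase space data that $L^1$-minimization is guaranteed to correct rises from order $N^{-1}$ to order $N^{-1/3}$.

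## 1. Introduction

A large sieve inequality controls the share of a function's mass on a set $\Omega$ by the largest amount of $\Omega$ found in a single ball. Donoho and Logan [5] used such estimates to recover band-limited signals from corrupted data. Abreu and Speckbacher [1] carried them over to the short-time Fourier transform (STFT), and, with Svela [2], to operators. The aim of this paper is to find the best constant in the operator inequality and to reduce the size of the balls it requires.

For $z=(x,\omega)\in\mathbb R^2$, let $\pi(z)g(t)=e^{2\pi i\omega t}g(t-x)$. The operator STFT [7] with a Hilbert–Schmidt window $\gamma\in\mathcal S^2$ is $\mathfrak V_\gamma\rho(z)=\gamma^*\pi(z)^*\rho$. We write $h_n$ for the Hermite functions, with $h_0(t)=2^{1/4}e^{-\pi t^2}$. The space $\mathfrak M^p$ consists of the tempered operators with $\mathfrak V_{h_0\otimes h_0}\rho\in L^p(\mathbb R^2,\mathcal S^2)$. For measurable $\Omega\subset\mathbb R^2$ and $0\ne\rho\in\mathfrak M^p$, we compare
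$$
\Phi^{(p)}_{\Omega,\gamma}(\rho)=\frac{\int_\Omega\|\mathfrak V_\gamma\rho(z)\|_{\mathcal S^2}^p\,dz}{\int_{\mathbb R^2}\|\mathfrak V_\gamma\rho(z)\|_{\mathcal S^2}^p\,dz}
\qquad\text{with}\qquad
\nu(\Omega,R)=\sup_{z\in\mathbb R^2}|\Omega\cap D_R(z)|,
$$
where $D_R(z)$ is the disk of radius $R$ about $z$.

Our main concern is with the polyradial windows
$$
\gamma=\sum_{n=0}^N\lambda_n\,(h_n\otimes h_n),\qquad \sum_{n=0}^N|\lambda_n|^2=1,\qquad N\ge1. \tag{1.1}
$$
Let $\mathcal C_p(N,R)$ be the least constant such that $\Phi^{(p)}_{\Omega,\gamma}(\rho)\le\mathcal C_p(N,R)\,\nu(\Omega,R)$ for all these windows, all $\Omega$ and all $\rho$.

We review earlier results in Section 1.1 and state ours in Section 1.2. Section 2 collects background. Section 3 derives a large sieve principle from circular means, and Section 4 estimates its constant. Section 5 develops a second principle, based on kernels that extend beyond the disk. Section 6 treats general windows, and Section 7 applies the results to recovery.

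### 1.1. Large sieve inequalities for Hermite windows

The main theorem of [2] states that, for $1\le p<\infty$,
$$
\mathcal C_p(N,R)\le\frac1{1-\frac12\alpha^{2N}e^{N(2-\alpha)}},\qquad \pi R^2=\alpha N,\quad\alpha\ge5. \tag{1.2}
$$
We read this with the proviso that the denominator is positive. The argument extends the local reproducing formulas of Seip [15] and of [1]. For the single window $h_n$, the constant in [1] is the reciprocal of $\int_0^{\pi R^2}L_n(t)^2e^{-t}dt$, where $L_n$ is the Laguerre polynomial. It exceeds $1$, and it is unbounded when $R^2/n\to0$.

More is known for the Gaussian. Nicola and Tilli [14] found the sharp bound $1-e^{-p|\Omega|/2}$ in terms of $|\Omega|$. Subharmonicity in the Fock space gives a large sieve with leading constant $p/2$; see Knutsen [12].

For $p=2$ and lattices, Jaming and Speckbacher [11] estimate Bessel bounds of Gabor systems generated by $h_n$. Faulhuber, Shafkulovska and Zlotnikov [8] study the frame property of such systems by summing Laguerre functions over annuli.

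### 1.2. Sharp large sieve inequalities for the operator STFT

Our main result says that every window (1.1) satisfies the Gaussian inequality, on disks of area far below $N$.

**Theorem 1.1.** *Let $\gamma$ be as in (1.1), let $\Omega\subset\mathbb R^2$ be measurable, and let $0\neq\rho\in\mathfrak M^p$.*

*(i) For $1\le p<2$ there is a constant $A_p$, with $A_1=16$, such that*
$$
\Phi^{(p)}_{\Omega,\gamma}(\rho)\le\frac p2\cdot\frac{\nu(\Omega,R)}{1-e^{-p\pi R^2/2}}
\qquad\text{whenever}\quad\pi R^2\ge A_pN^{p/(4-p)}.
$$

*(ii) For $1\le p\le2$ there is a constant $B_p$ such that*
$$
\Phi^{(p)}_{\Omega,\gamma}(\rho)\le\Big(\frac p2+\frac{B_p}{\alpha^{\beta}}\Big)\nu(\Omega,R)
\qquad\text{whenever}\quad\pi R^2=\alpha\sqrt N,\ \alpha\ge1.
$$
*Here $\beta=1-p/2$ for $p<2$, and $\beta=1/2$ for $p=2$.*

*(iii) The factor $p/2$ is optimal: $\mathcal C_p(N,R)\ge p/2$ for all $N$, $R$ and $p\geq 1$.*

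For example, take $p=1$ and $N=10^6$. Then (1.2) needs disks of area at least $5\cdot10^6$, whereas (i) gives essentially half the constant on disks of area $1600$.

Beyond $p=2$, no bound uniform in $N$ is possible.

**Theorem 1.2.** *Let $2<p<\infty$, $N\ge2$ and $\pi R^2\ge\sqrt N$. With implied constants depending only on $p$,*
$$
\mathcal C_p(N,R)\asymp
\begin{cases}N^{p/2-1},&2<p<4,\\ N/\log N,&p=4,\\ N,&p>4.\end{cases}
$$

At $\alpha=6$ the right side of (1.2) is at most $2$, so (1.2) is false for every $p>2$. The proof in [2], like the corresponding one in [1], interpolates between the spaces with $p=1$ and $p=\infty$. This identifies the intermediate space only up to an equivalent norm, so it does not preserve constants. For $p\le2$, Remark 3.2 confirms (1.2).

Finally, let $\mathcal C_p^*(N,R)$ be the best constant over *all* normalized $\gamma\in\mathcal S^2$ with range in $\operatorname{span}\{h_0,\dots,h_N\}$.

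**Theorem 1.3.** *Let $1\le p\le2$ and $\pi R^2=\alpha N$. If $\alpha\ge1$, then*
$$
\mathcal C_p^*(N,R)\le\big(1+6e^{-N(\alpha-1-\log\alpha)/2}\big)^2.
$$
*If $0<\alpha<1$, then $\mathcal C^*_p(N,R)\le196/\alpha$ and*
$$
\liminf_{N\to\infty}\mathcal C_p^*(N,R)\ge\frac p2\max\Big\{\Big(\int_0^1|\cos\pi x|^pdx\Big)^{-1},\ \frac1{8\alpha}\Big\}.
$$

Thus $\mathcal C_2^*\to1$ for $\alpha>1$, while $\liminf\mathcal C_2^*\ge2$ for $\alpha<1$. The theorem also shows that the short scales of Theorem 1.1 do not extend to general windows.

Two questions remain open here. We do not know whether the powers of $N$ in Theorem 1.1 are optimal, although Proposition 5.3 shows that $R$ must grow with $N$. For $p<2$ and $\alpha>1$, we only locate $\mathcal C^*_p$ asymptotically between $p/2$ and $1$.

## 2. Preliminaries

### 2.1. Notation and counting

Throughout, $s=\pi R^2$ and $\nu=\nu(\Omega,R)$. The letters $c,C$ denote positive constants depending at most on $p$. We use the Riesz–Thorin theorem only on full $L^p$ spaces of Hilbert space valued functions, where it holds with constant one [4, Chapter 5].

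Integrating $|\Omega\cap E\cap D_R(\zeta)|$ over $\zeta$ gives $s|\Omega\cap E|\le\nu\,|E+D_R(0)|$ for any disk or annulus $E$. In particular,
$$
\nu(\Omega,kR)\le(k+1)^2\nu,\qquad k>0. \tag{2.1}
$$
Likewise, for $j\geq1$, an annulus with radii $jR$ and $(j+1)R$ meets $\Omega$ in measure at most $(6j+3)\nu$. Hence, for $m\ge0$,
$$
\sup_w\int_\Omega m(\pi|z-w|^2)\,dz\le\nu\Big(m_0+9\sum_{j\ge1}j\,m_j\Big),\qquad m_j=\sup_{j^2s\le t\le(j+1)^2s}m(t). \tag{2.2}
$$

For lower bounds we let $\Omega$ be a union of equal, shrinking disks. If finitely many points $z_i$ have mutual distances greater than $2R$, and $\rho\in\mathfrak M^p\cap\mathcal S^2$, continuity gives
$$
\sum_i\|\mathfrak V_\gamma\rho(z_i)\|_{\mathcal S^2}^p\le\mathcal C_p(N,R)\int_{\mathbb R^2}\|\mathfrak V_\gamma\rho(z)\|_{\mathcal S^2}^p\,dz. \tag{2.3}
$$
The same holds with $\mathcal C_p^*$ for general windows.

### 2.2. Laguerre functions

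Put $\ell_n(t)=L_n(t)e^{-t/2}$ and $\kappa_n=4n+2$. We write $\kappa=\kappa_n$ when $n$ is fixed. The $\ell_n$ form an orthonormal basis of $L^2(0,\infty)$ and satisfy [16]
$$
|\ell_n|\le\ell_n(0)=1,\qquad -4(t\ell_n')'+t\ell_n=\kappa\ell_n,\qquad t\ell_n=(2n+1)\ell_n-(n+1)\ell_{n+1}-n\ell_{n-1}. \tag{2.4}
$$
The classical uniform estimates ([3], [17, Lemma 1.5.3]) give
$$
|\ell_n(t)|\le Ct^{-1/4}\big(\kappa^{1/3}+|\kappa-t|\big)^{-1/4}\quad(t>0),\qquad|\ell_n(t)|\le Ce^{-ct}\quad(t\ge3\kappa/2). \tag{2.5}
$$
We also need Howell's identity [10, 8.976]:
$$
L_n(t)^2=\sum_{k=0}^nb_{n,k}L_{2k}(2t),\qquad b_{n,k}=4^{-n}\binom{2k}k\binom{2n-2k}{n-k}.
$$
The $b_{n,k}$ sum to $1$, and each is at most $1/2$ when $n\ge1$. By orthogonality,
$$
I_n:=\int_0^\infty\ell_n^4\,dt=\frac12\sum_{k=0}^nb_{n,k}^2\le\frac14,\qquad n\ge1. \tag{2.6}
$$

### 2.3. The operator STFT with a polyradial window

Let $W(z)=e^{-\pi ix\omega}\pi(z)$. Then $W(z)W(w)=e^{\pi i[z,w]}W(z+w)$, where $[(x,\omega),(x',\omega')]=x'\omega-x\omega'$. We identify $\mathbb R^2$ with $\mathbb C$. By the Laguerre connection [2, Section 2.2], $\langle W(re^{i\theta})h_n,h_m\rangle$ is $e^{i(m-n)\theta}$ times a function of $r$. Moreover, with $t=\pi|w|^2$,
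$$
\langle W(w)h_n,h_n\rangle=\ell_n(t),\qquad|\langle W(w)h_0,h_n\rangle|^2=\frac{t^ne^{-t}}{n!}. \tag{2.7}
$$

Given $\gamma$ as in (1.1) and $\rho\in\mathfrak M^p$, set
$$
F_n(z)=\big(\overline{\lambda_n}\langle\rho h_j,W(z)h_n\rangle\big)_{j\ge0},\qquad F=(F_0,\dots,F_N).
$$
The Euclidean norm $|F(z)|$ equals $\|\mathfrak V_\gamma\rho(z)\|_{\mathcal S^2}$. By monotone convergence, we may restrict $j$ to a finite set when proving upper bounds. Then $F$ is continuous, with values in a finite-dimensional space.

For $k\in L^2(0,\infty)$, define the twisted convolution
$$
T_kG(z)=\int_{\mathbb R^2}k(\pi|w|^2)e^{-\pi i[z,w]}G(z+w)\,dw.
$$
By (2.7) and Moyal's identity, $P_n=T_{\ell_n}$ is the orthogonal projection of $L^2(\mathbb R^2)$ onto $\{\langle f,W(\cdot)h_n\rangle:f\in L^2(\mathbb R)\}$, and these spaces are mutually orthogonal. Expanding $k$ in the Laguerre basis gives
$$
T_k=\sum_m\widehat k(m)P_m,\qquad\widehat k(m)=\int_0^\infty k\,\ell_m\,dt. \tag{2.8}
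$$

## 3. A large sieve principle from circular means

The formulas of [1, 2] integrate over a whole disk. We instead use each circle separately, through the twisted spherical mean identity familiar from special Hermite expansions [17].

**Proposition 3.1.** *For $1\le p<\infty$ and $R>0$,*
$$
\frac1{\mathcal C_p(N,R)}\ge\min_{a}\int_0^s\Big(\sum_{n=0}^Na_n\ell_n(t)^2\Big)^{p/2}dt, \tag{3.1}
$$
*where $a$ runs over probability vectors. For $1\le p\le2$ this yields*
$$
\mathcal C_p(N,R)\le\max_{0\le n\le N}\Big(\int_0^s|\ell_n|^p\,dt\Big)^{-1}. \tag{3.2}
$$
*In the other direction, for all $p\ge1$,*
$$
\mathcal C_p(N,R)\ge\max_{0\le n\le N}\Big(\int_0^\infty|\ell_n|^p\,dt\Big)^{-1}. \tag{3.3}
$$

*Proof.* Comparing Hermite coefficients shows that
$$
\frac1{2\pi}\int_0^{2\pi}W(re^{i\theta})h_n\,d\theta=\ell_n(\pi r^2)h_n,
$$
and the integral converges in the Schwartz class. Apply $W(z)$ and pair with $\rho h_j$ to obtain
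$$
\ell_n(\pi r^2)F_n(z)=\frac1{2\pi}\int_0^{2\pi}e^{-\pi i[z,re^{i\theta}]}F_n(z+re^{i\theta})\,d\theta. \tag{3.4}
$$
The phase does not depend on $n$. Jensen's inequality for the vector $F$ therefore gives
$$
\Big(\sum_n\ell_n(\pi r^2)^2|F_n(z)|^2\Big)^{p/2}\le\frac1{2\pi}\int_0^{2\pi}|F(z+re^{i\theta})|^p\,d\theta.
$$
Integrate against $2\pi r\,dr$ over $[0,R]$. If $\mu$ is the minimum in (3.1), we get $\mu|F(z)|^p\le\int_{D_R(z)}|F|^p$. Integrating over $z\in\Omega$ gives $\mu\int_\Omega|F|^p\le\nu\|F\|_p^p$, which is (3.1).

For $p\le2$, concavity gives $(\sum a_n\ell_n^2)^{p/2}\ge\sum a_n|\ell_n|^p$, and (3.2) follows. For (3.3), apply (2.3) with $\gamma=\rho=h_n\otimes h_n$ and the single point $0$. ∎

Since $\int_0^\infty\ell_0^p\,dt=2/p$, (3.3) proves Theorem 1.1(iii).

**Remark 3.2.** For $p\le2$ we have $|\ell_n|^p\ge\ell_n^2$. The computation in [2, Section 5.2] bounds $\int_0^s\ell_n^2$ below by the denominator in (1.2). So (3.2) contains (1.2) in this range.

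## 4. Estimating the Laguerre integrals

### 4.1. A lower bound

**Lemma 4.1.** *For $n\ge0$ and $0<\sigma<\kappa$,*
$$
\int_0^\sigma|\ell_n|\,dt\ge\frac1{2\kappa^{1/4}}\Big(\sqrt\sigma-\frac\pi{4\sqrt{\kappa-\sigma}}\Big)_+^{3/2}. \tag{4.1}
$$
*Moreover,*
$$
\frac1\sigma\int_0^\sigma|\ell_n|\,dt\ge c\,(1+\kappa\sigma)^{-1/4},\qquad0<\sigma\le\kappa/2. \tag{4.2}
$$

*Proof.* Integrating the differential equation in (2.4) gives $|\ell_n'|\le\kappa/4$ on $[0,\kappa]$. Hence $\ell_n\ge3/4$ on $[0,1/\kappa]$. The function $v(x)=\sqrt x\,\ell_n(x^2)$ satisfies
$$
v''+qv=0,\qquad q(x)=\kappa-x^2+\frac1{4x^2},\qquad v(\kappa^{-1/2})\ge H:=\tfrac34\kappa^{-1/4}.
$$

The function $q$ decreases and has one zero $x_*>\sqrt\kappa$. On $[x_*,\infty)$, $v^2$ is convex, tends to $0$ and is not eventually zero. Thus $vv'<0$ there. The zeros of $v$ cut $[0,x_*]$ into intervals, on each of which $|v|$ is concave with one interior maximum. The first maximum value is at least $H$.

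Following Sonin's method [16], put $S=v^2+v'^2/q$. Then $S'=-q'v'^2/q^2\ge0$ on $(0,x_*)$. So $S\ge H^2$ from the first maximum onward, and every maximum value of $|v|$ is at least $H$.

Put $X=\sqrt\sigma$ and $\tau=\pi/(2\sqrt{\kappa-\sigma})$. Let $I\subset[0,X]$ be an interval on which $|v|$ is monotone. For $x\in I$, let $u$ be the distance from $x$ to the endpoint where $|v|$ is smaller. We claim that
$$
|v(x)|\ge H\min(1,u/\tau).
$$
If $I$ precedes the first maximum, this follows from concavity and monotonicity, because $u\le x$ and $\kappa^{-1/2}\le\tau$. Otherwise $S\ge H^2$ on $I$. As long as $|v|<H$, the derivative of $\arcsin(|v|/H)$ then has modulus at least $\sqrt q\ge\pi/(2\tau)$. The claim follows from $\sin y\ge2y/\pi$ on $[0,\pi/2]$. Integrating it,
$$
\int_I|v|\,dx\ge\frac H2\Big(|I|-\frac\tau4\Big). \tag{4.3}
$$

Now cut $[y,X]$ at the zeros and maxima of $|v|$. On a piece $I$ joining a zero to a maximum, concavity gives $\int_I|v|\ge H|I|/2$. There are at most two other pieces, and (4.3) applies to them. With $Y=(X-\tau/2)_+$, we conclude that $\int_y^X|v|\ge\frac H2(Y-y)_+$. Therefore
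$$
\int_0^\sigma|\ell_n|\,dt=2\int_0^X|v(x)|\sqrt x\,dx=\int_0^X\frac1{\sqrt y}\int_y^X|v(x)|\,dx\,dy\ge\frac23HY^{3/2},
$$
which is (4.1).

If $\kappa\sigma\le8$, (4.2) follows from $\ell_n\ge3/4$ on $[0,1/\kappa]$. If $\kappa\sigma\ge8$ and $\sigma\le\kappa/2$, then $Y\ge\sqrt\sigma/2$, and (4.2) follows from (4.1). ∎

### 4.2. Proof of Theorem 1.1(i)

**Lemma 4.2.** *For $1\le p<2$ there is $A_p\geq1$, with $A_1=16$, such that*
$$
\int_0^s|\ell_n|^p\,dt\ge\frac2p\qquad\text{whenever }n\ge1\text{ and }s\ge A_pn^{p/(4-p)}.
$$

*Proof.* First let $1<p<2$. Apply (4.2) and Jensen's inequality with $\sigma=\min(s,\kappa/2)$:
$$
\int_0^s|\ell_n|^p\,dt\ge c\,\sigma^{1-p/4}\kappa^{-p/4}\ge c\min\big(A_p^{1-p/4},\,n^{1-p/2}\big).
$$
For large $A_p$, this settles all $n$ beyond some $n_p$ depending only on $p$. For every $n\ge1$, Hölder's inequality and (2.6) give
$$
\int_0^\infty|\ell_n|^p\,dt\ge I_n^{-(2-p)/2}\ge2^{2-p}>\frac2p.
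$$
The last inequality is strict because $2^{p-1}<p$ on $(1,2)$. Enlarging $A_p$ therefore settles the finitely many remaining $n$.

For $p=1$ we distinguish three cases.

*Case $n=1$.* Direct integration gives $\int_0^{16}|\ell_1|=8e^{-1/2}-2-34e^{-8}>2$.

*Case $2\le n\le6$.* By (2.4), the probability measure $\ell_n^2\,dt$ has mean $2n+1$ and variance $n^2+(n+1)^2$. In this range $s\ge16n^{1/3}\ge(2n+1)+15$. The one-sided Chebyshev inequality gives
$$
\int_0^s\ell_n^2\,dt\ge\mu_n:=\frac{225}{225+n^2+(n+1)^2}.
$$
By Hölder's inequality, $(\int_0^s|\ell_n|)^2\ge\mu_n^3/I_n$. This exceeds $4$, by the following values computed from (2.6).

| $n$ | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|
| lower bound for $\mu_n^3$ | 0.84 | 0.72 | 0.60 | 0.48 | 0.38 |
| upper bound for $4I_n$ | 0.69 | 0.54 | 0.44 | 0.38 | 0.33 |

*Case $n\ge7$.* Take $\sigma=12n^{1/3}\le s$. Then $\kappa-\sigma>7$ and $\kappa\le30n/7$, so
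$$
\sqrt\sigma-\frac\pi{4\sqrt{\kappa-\sigma}}\ge3.46\,n^{1/6}-0.3\ge3.22\,n^{1/6}\ge4^{2/3}\kappa^{1/6}.
$$
Now (4.1) gives $\int_0^\sigma|\ell_n|\ge2$. ∎

If $s\ge A_pN^{p/(4-p)}$, the lemma shows that the maximum in (3.2) is attained at $n=0$. There the integral equals $\frac2p(1-e^{-ps/2})$. This proves Theorem 1.1(i). ∎

## 5. Reproducing kernels that extend beyond the disk

For $p$ near $2$, a single disk of area $\sqrt N$ carries too little of $|\ell_N|^p$ for (3.2) to be useful. We therefore reproduce $F_n$ from many disks at once.

### 5.1. Kernel estimates

The first lemma combines the Schur test, used in the form of Selberg's inequality in [1], with a summation over annuli of the kind used for lattices in [8].

**Lemma 5.1.** *Let $\eta=\sqrt{\kappa_n}/s$. Then $\|\chi_\Omega P_n\|_{2\to2}^2\le(1+C\sqrt\eta+C\eta)\,\nu$.*

*Proof.* The left side equals $\|\chi_\Omega P_n\chi_\Omega\|$. By the Schur test, it is bounded by the right side of (2.2) with $m=|\ell_n|$. Here $m_0=1$. Put $J=\sqrt{\kappa/s}$ and apply (2.5) to three groups of indices $j\ge1$.

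If $j\le2J$ and $|j-J|>2$, then $|\kappa-t|\ge sJ|J-j|/2$ on the $j$-th interval. Thus $jm_j\le Cs^{-1/2}J^{1/4}|J-j|^{-1/4}$. These terms sum to at most $Cs^{-1/2}J=C\eta$.

At most five indices satisfy $j\le2J$ and $|j-J|\le2$. For each of them, $jm_j\le CJ^{1/2}s^{-1/4}=C\sqrt\eta$.

The indices $j>2J$ contribute at most $C\sum_jje^{-cj^2s}\le C/s\le C\eta$. ∎

To obtain a small $L^1$ bound, we remove the peak of $\ell_n$ at the origin. Let $\phi(u)=u(1-2u)_+$ and
$$
k_n(t)=\frac{\phi(t/\kappa_n)\ell_n(t)}{d_n},\qquad d_n=\int_0^\infty\phi(t/\kappa_n)\ell_n(t)^2\,dt.
$$
Since $\int k_n\ell_n=1$, integrating (3.4) against $k_n$ gives $T_{k_n}F_n=F_n$. For $0\le M\le N$, let $T^M$ act on vectors $(G_M,\dots,G_N)$ by applying $T_{k_n}$ to $G_n$.

**Proposition 5.2.** *If $s=\alpha\sqrt N$ with $\alpha\ge1$, then*
$$
\|\chi_\Omega T^M\|_{1\to1}\le C\Big(\frac1{\sqrt{M+1}}+\frac1\alpha\Big)\nu,\qquad
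\|\chi_\Omega T^M\|_{2\to2}^2\le C\nu,\qquad
\|T^M\|_{\infty\to\infty}\le C\sqrt N.
$$

*Proof.* By (4.2) and Cauchy–Schwarz, $\int_0^{\kappa/4}\ell_n^2\ge c$. By (2.5), $\int_0^{\varepsilon\kappa}\ell_n^2\le C\sqrt\varepsilon$ for $\varepsilon\le1/4$. Since $\phi\ge\varepsilon/2$ on $[\varepsilon,1/4]$, a small absolute choice of $\varepsilon$ gives $d_n\ge c$.

Using (2.5) again, $|k_n|\le C\kappa_n^{-1/2}\chi_{[0,\kappa_n/2]}$. Hence the matrix kernel of $T^M$ has operator norm at most
$$
\max_{M\le n\le N}|k_n(t)|\le C(M+1+t)^{-1/2}\chi_{[0,3N]}(t),\qquad t=\pi|z-w|^2.
$$
Integrating this majorant gives the $L^\infty$ bound. For the $L^1$ bound, insert it in (2.2). We have $m_0\le C(M+1)^{-1/2}$ and $jm_j\le Cs^{-1/2}$, and $m_j=0$ for $j>\sqrt{3N/s}$. So $\sum jm_j\le C\sqrt N/s=C/\alpha$.

For the $L^2$ bound, consider the inner product $\mathcal E(u,w)=\int_0^\infty(4tu'w'+tuw)\,dt$. Integration by parts and (2.4) show that the functions $\ell_m/\sqrt{\kappa_m}$ are $\mathcal E$-orthonormal, and that $\mathcal E(k_n,\ell_m)=\kappa_m\widehat{k_n}(m)$. Since $\phi$ is Lipschitz, Bessel's inequality gives
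$$
\sum_m\kappa_m\widehat{k_n}(m)^2\le\mathcal E(k_n,k_n)\le C\mathcal E(\ell_n,\ell_n)+\frac C{\kappa_n^2}\int_0^{\kappa_n/2}t\ell_n^2\,dt\le C\kappa_n.
$$
Also $\sum_m\widehat{k_n}(m)^2=\|k_n\|_2^2\le C$. By (2.8), Lemma 5.1 and Cauchy–Schwarz,
$$
\|\chi_\Omega T_{k_n}\|^2=\Big\|\sum_m\widehat{k_n}(m)^2\chi_\Omega P_m\chi_\Omega\Big\|
\le C\nu\sum_m\widehat{k_n}(m)^2\Big(1+\frac{\sqrt{\kappa_m}}s\Big)\le C\nu\Big(1+\frac{\sqrt{\kappa_n}}s\Big).
$$
This is at most $C\nu$ for $n\le N$. The $L^2$ norm of a direct sum is the largest norm of a summand. ∎

### 5.2. Proof of Theorem 1.1(ii)

For $p=2$ we have $F_n=P_nF_n$. Apply Lemma 5.1, in which $\eta\le\sqrt6/\alpha$, and sum over $n$.

For $p<2$, let $M=\lfloor s/A_p\rfloor+1$, so that $M\ge\alpha/A_p$. Split $F$ into $F^-=(F_n)_{n<M}$ and $F^+=(F_n)_{n\ge M}$, with $F^+=0$ if $M>N$.

Lemma 4.2 applies to every $1\le n<M$. So (3.2) gives
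$$
\int_\Omega|F^-|^p\le\frac{p/2}{1-e^{-ps/2}}\,\nu\|F^-\|_p^p\le\Big(\frac p2+\frac1\alpha\Big)\nu\|F\|_p^p,
$$
where we used $x/(1-e^{-x})\le1+x$ and $s\geq\alpha$.

Next, $F^+=T^MF^+$. Proposition 5.2 and the Riesz–Thorin theorem give
$$
\int_\Omega|F^+|^p\le\big(C\alpha^{-1/2}\nu\big)^{2-p}(C\nu)^{p-1}\|F^+\|_p^p\le C\alpha^{-(1-p/2)}\nu\|F\|_p^p.
$$
Since $|F|^p\le|F^-|^p+|F^+|^p$, adding the two estimates finishes the proof. ∎

### 5.3. Proof of Theorem 1.2

With $\kappa=\kappa_N$, the bounds (2.5) and $|\ell_N|\le1$ give
$$
\int_0^\infty|\ell_N|^p\,dt\le C\int_0^{\kappa/2}\frac{dt}{(1+\kappa t)^{p/4}}+\frac C{\kappa^{p/4}}\int_0^{\kappa/2}\frac{du}{(\kappa^{1/3}+u)^{p/4}}+Ce^{-c\kappa}.
$$
The right side is $O(N^{1-p/2})$ for $p<4$ and $O(N^{-1}\log N)$ for $p=4$. For $p>4$ it is $O(N^{-1}+N^{(1-p)/3})=O(N^{-1})$. The lower bounds follow from (3.3).

For the upper bound with $2<p<4$, use $F=T^0F$ and interpolate the last two estimates of Proposition 5.2. This gives $\|\chi_\Omega T^0\|_{p\to p}^p\le C\nu N^{(p-2)/2}$.

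For $p\ge4$, let $a$ be a probability vector and $\psi=(\sum a_n\ell_n^2)^{1/2}$. Then $\psi\ge\sum a_n|\ell_n|$. Since $s\geq1$, Hardy's inequality and (4.2) give
$$
\int_0^s\psi^p\,dt\ge c\int_0^1\Big(\frac1\sigma\int_0^\sigma\psi\,dt\Big)^pd\sigma\ge c\int_0^1(1+\kappa_N\sigma)^{-p/4}\,d\sigma.
$$
This is at least $cN^{-1}\log N$ for $p=4$, and at least $cN^{-1}$ for $p>4$. Now apply (3.1). ∎

### 5.4. The radius must grow with the degree

**Proposition 5.3.** *For $1\le p\le2$, $R\ge1$ and all sufficiently large $N$,*
$$
\mathcal C_p(N,R)\ge c\,(\log N)^{p/2}R^{-2}.
$$

*Proof.* Fix $N$ and $R$, and let $L$ be large in terms of both. With complex white noise $B$, put
$$
f=\int_{D_L(0)}W(w)h_N\,dB(w),\qquad G(z)=\langle f,W(z)h_N\rangle.
$$
The variance $\mathbb E|G(z)|^2=\int_{D_L(0)}\ell_N(\pi|z-w|^2)^2dw$ is at most $1$, and it has Gaussian decay in the distance from $z$ to $D_L(0)$. Hence $\mathbb E\|G\|_p^p\le2\pi L^2$ for large $L$. By Moyal's identity, $\mathbb E\,G(z)\overline{G(z')}-\langle W(z')h_N,W(z)h_N\rangle\to0$ as $L\to\infty$, uniformly for $z,z'\in D_{L/2}(0)$.

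By (2.5), $|\ell_N(t)|\le1/2$ for $C/N\le t\le4\pi$. So each unit disk in $D_{L/2}(0)$ contains at least $cN$ points for which the pairwise differences of $\operatorname{Re}G$ have variance at least $1/4$. Sudakov's inequality [13, Theorem 3.18] says that $k$ centered, jointly Gaussian real variables with this property have expected maximum at least $c\sqrt{\log k}$. Thus $\mathbb E\max|G|^p\ge c(\log N)^{p/2}$ on each such disk.

Choose at least $cL^2/R^2$ of these disks at mutual distances greater than $2R$. Apply (2.3) at their maximum points, with $\gamma=h_N\otimes h_N$ and $\rho=f\otimes h_0$, and take expectations. ∎

## 6. General windows and proof of Theorem 1.3

### 6.1. The upper bounds

The kernel $K(z,w)=\gamma^*\pi(z)^*\pi(w)\gamma$ defines the orthogonal projection $P$ of $L^2(\mathbb R^2,\mathcal S^2)$ onto $\mathfrak V_\gamma(\mathcal S^2)$ [7]. Put
$$
\Lambda=\sup_w\int_\Omega\|K(z,w)\|_{\rm op}\,dz.
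$$
Then $\|\chi_\Omega P\|_{1\to1}\le\Lambda$, and the Schur test gives $\|\chi_\Omega P\|_{2\to2}^2=\|\chi_\Omega P\chi_\Omega\|\le\Lambda$. Since $\mathfrak M^p\subset\mathcal S^2$ for $p\le2$, Riesz–Thorin yields $\Phi^{(p)}_{\Omega,\gamma}(\rho)\le\Lambda$.

Let $u(\zeta)=\|\gamma^*\pi(\zeta)h_0\|_2$, so that $\|u\|_2=1$. Insert the resolution of the identity $\int\pi(\zeta)h_0\otimes\pi(\zeta)h_0\,d\zeta$ between $\pi(z)^*$ and $\pi(w)$. This gives
$$
\|K(z,w)\|_{\rm op}\le\int u(\zeta-z)u(\zeta-w)\,d\zeta.
$$
Let $u_j$ be the restriction of $u$ to $jR\le|\zeta|<(j+1)R$. Let $\chi_j$ be the indicator of $D_{(j+1)R}(0)$, and put $\nu_j=\nu(\Omega,(j+1)R)$. By Fubini's theorem,
$$
\int_\Omega\!\int u_j(\zeta-z)^2\chi_k(\zeta-w)\,d\zeta\,dz\le\nu_k\|u_j\|_2^2,\qquad
\int_\Omega\!\int\chi_j(\zeta-z)u_k(\zeta-w)^2\,d\zeta\,dz\le\nu_j\|u_k\|_2^2.
$$
Apply Cauchy–Schwarz for each pair $(j,k)$, sum, and use (2.1):
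$$
\Lambda\le\Big(\sum_{j\ge0}\sqrt{\nu_j}\,\|u_j\|_2\Big)^2\le\nu\Big(1+\sum_{j\ge1}(j+2)\|u_j\|_2\Big)^2. \tag{6.1}
$$

Suppose $\alpha\ge1$ and write $\varphi(x)=x-1-\log x$. Angular integration of $u^2$ removes the off-diagonal Hermite coefficients of $\gamma\gamma^*$. For $j\ge1$ and $x=j^2\alpha N$, (2.7) therefore gives
$$
\|u_j\|_2^2\le\sum_{n=0}^N\|\gamma^*h_n\|_2^2\int_x^\infty\frac{t^ne^{-t}}{n!}\,dt\le e^{-x}\sum_{k=0}^N\frac{x^k}{k!}\le e^{-x}\Big(\frac{ex}N\Big)^N=e^{-N\varphi(j^2\alpha)}.
$$
We have $\varphi(j^2\alpha)-\varphi(\alpha)-\varphi(j^2)=(j^2-1)(\alpha-1)\ge0$. So the last sum in (6.1) is at most
$$
e^{-N\varphi(\alpha)/2}\sum_{j\ge1}j(j+2)e^{-(j^2-1)/2}<6e^{-N\varphi(\alpha)/2}.
$$
This proves the first assertion. For $\alpha<1$, use it at radius $R/\sqrt\alpha$. By (2.1), $\mathcal C_p^*\le49(1+\alpha^{-1/2})^2\le196/\alpha$.

### 6.2. The lower bounds

We use finite combs of Gaussians, similar to the grid states of Gottesman, Kitaev and Preskill [9]. Write $V_gf(z)=\langle f,\pi(z)g\rangle$.

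Fix a finite set $E\subset\mathbb Z^2$ inside a closed disk with center $y$ and radius $r$, where $4\alpha r^2<1$. Fix also positive weights $(a_j)_{j\in E}$ and a finite square $Q\subset\mathbb Z^2$. With $b=\lfloor2R\rfloor+1$, set
$$
g=\sum_{j\in E}a_j\pi(bj)h_0,\qquad f=\sum_{k\in Q}\pi(bk)h_0.
$$
Since $b$ is an integer, the commutation relations give
$$
V_gf(z)=\sum_{m\in\mathbb Z^2}\Theta_m(bz)\,V_{h_0}(\pi(bm)h_0)(z),\qquad\Theta_m(\zeta)=\sum_{j\in E,\ m+j\in Q}a_je^{-2\pi i[\zeta,j]}.
$$
The $\Theta_m$ are $\mathbb Z^2$-periodic, independent of $b$, and zero unless $m\in Q-E$. As $N\to\infty$, the Gaussians separate and the periodic factors average out. Thus
$$
|V_gf(bm)|\to|\Theta_m(0)|,\qquad\|V_gf\|_p^p\to\frac2p\sum_m\|\Theta_m\|^p_{L^p([0,1]^2)}. \tag{6.2}
$$

We now move the window into the required subspace. Replacing $g$ by $g_0=\pi(-by)g$ only translates $|V_gf|$. For large $N$, the Gaussians in $g_0$ have centers $\zeta$ with $\pi|\zeta|^2\le\vartheta N$, for a fixed $\vartheta<1$. By (2.7), $|\langle g_0,h_n\rangle|^2=O((\vartheta e^{1-\vartheta})^n)$ for $n>N$, while $\|V_{h_n}h_0\|_1=O(n^{1/4})$. Deleting these Hermite coefficients therefore changes $V_{g_0}f$ by $o(1)$ in both $L^1$ and $L^\infty$.

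Apply (2.3) to the resulting normalized rank-one window, at the points $b(m+y)$ with $m\in Q-E$. Use (6.2), and then let $Q$ grow. All but $O(|Q|^{1/2})$ of the nonzero $\Theta_m$ equal $\Theta(\zeta)=\sum_{j\in E}a_je^{-2\pi i[\zeta,j]}$. Hence
$$
\liminf_{N\to\infty}\mathcal C_p^*(N,R)\ge\frac p2\cdot\frac{|\Theta(0)|^p}{\|\Theta\|^p_{L^p([0,1]^2)}}.
$$

Two adjacent points with equal weights have $r=1/2$, which is allowed for every $\alpha<1$. They give the cosine bound.

For the other bound, let $J\ge0$ be the largest integer with $8\alpha J^2<1$. Take for $\Theta$ a product of two Fejér kernels of degree $J$, so that $r=\sqrt2J$. Then $\|\Theta\|_1=1$ and $\|\Theta\|_\infty=\Theta(0)=(J+1)^2$. The quotient is therefore at least $(J+1)^2\ge1/(8\alpha)$. ∎

## 7. Operator recovery from corrupted measurements

We finish by inserting Theorem 1.1 into the recovery argument of Donoho, Logan and Stark [5, 6], which was adapted to operators in [2].

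**Corollary 7.1.** *Let $\gamma$ be as in (1.1), let $\pi R^2\ge16N^{1/3}$, and suppose that $\nu(\Omega,R)\le0.999$. Let $G=\mathfrak V_\gamma\rho+Z$, where $\rho\in\mathfrak M^1$ and $Z\in L^1(\mathbb R^2,\mathcal S^2)$ vanishes outside $\Omega$. Then $\rho$ is the unique minimizer of $\|\mathfrak V_\gamma\rho'-G\|_{1}$ over $\rho'\in\mathfrak M^1$.*

*Proof.* Theorem 1.1(i) gives $\Phi^{(1)}_{\Omega,\gamma}\le\delta:=0.999/(2-2e^{-8})<1/2$. For $U=\mathfrak V_\gamma(\rho'-\rho)$,
$$
\|U-Z\|_1\ge\|Z\|_1-\|\chi_\Omega U\|_1+\|\chi_{\Omega^c}U\|_1\ge\|Z\|_1+(1-2\delta)\|U\|_1.
$$
Since $\mathfrak V_\gamma$ is injective, the minimum is attained only at $\rho'=\rho$. ∎

The set $\Omega$ need not be known to the decoder. To reach the same conclusion from (1.2), one needs $\nu(\Omega,R)<1/2$ on disks of area at least $5N$, so the corrupted fraction of each disk must be below $1/(10N)$. Corollary 7.1 allows the fraction $0.06\,N^{-1/3}$.
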